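\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{q}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{On minimal non-PI division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
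An algebra is minimal non-PI if it satisfies no polynomial identity, while each of its proper subalgebras satisfies one. We construct a central division algebra with this property over every countable pseudofinite field of characteristic zero, answering a question of Barbaumov from the Dniester Notebook. For every prime $p$, the same construction gives a countable noncommutative division ring of characteristic $p$ that has no maximal subrings.
\end{abstract}

\section{Introduction}

Rings and algebras in this article are associative and have an identity element, which every subring and subalgebra is required to contain. An algebra is \emph{PI} if it satisfies a nontrivial polynomial identity. A division ring is \emph{centrally finite} if it is finite-dimensional over its center, and the square root of that dimension is then its \emph{degree}. By Kaplansky's theorem, a division algebra is PI precisely when it is centrally finite. A proper subring or subalgebra is \emph{maximal} if it lies in no other proper one.

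Algebras whose subalgebras are PI were studied by Barbaumov in \cite{Bar}. In the Dniester Notebook \cite[Problem 1.14]{DN}, he asked whether there is a division algebra, infinite-dimensional over its center, all of whose proper subalgebras are PI. The question was recently taken up by Bavula and Blacher \cite{BB}, in connection with infinite noncommutative rings whose proper subrings and proper homomorphic images are commutative. They showed that such a ring must be a division ring.

A related line of work concerns the existence of maximal subrings. Azarang and Karamzadeh \cite{AK} determined the fields that have no maximal subrings, and all of these are algebraic over finite fields. A simple ring that is not a division ring always has a maximal subring (see \cite[Section 2]{Az2}). Azarang \cite{Az1} showed that a division ring has a maximal subring whenever some noncentral element is algebraic over the center, and deduced the same for existentially complete division rings. These results leave open whether every noncommutative division ring has a maximal subring. The recent counterexamples to the Kurosh problem for division rings \cite{OAI,Kh} settle neither question. In a division ring that is not centrally finite, the centralizer of a noncentral algebraic element is a proper subalgebra of finite index, so it is not PI and lies in a maximal subring.

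We will answer both questions with one construction. Recall that a field is \emph{pseudofinite} if it is an infinite model of the first-order theory of finite fields. For instance, a countable elementary subfield of a nonprincipal ultraproduct of the prime fields $\F_p$ is pseudofinite of characteristic zero.

\begin{thmnonum}
Let $k$ be a finite field or a countable pseudofinite field. Then there is a countable division algebra $D$ with center $k$, which is the union of a chain $E_1\subsetneq E_2\subsetneq\cdots$ of centrally finite division subalgebras of unbounded degree, and which has the following properties.
\begin{enumerate}
\item If $k$ has characteristic zero, then every proper subalgebra of $D$ is contained in some $E_n$.
\item In every characteristic, $D$ has no maximal subalgebras.
\end{enumerate}
\end{thmnonum}

Statement (1) answers Barbaumov's question affirmatively. Statement (2), with $k=\F_p$, gives a noncommutative division ring without maximal subrings. In both cases every finitely generated subalgebra is PI. Thus $D$ resembles a quasicyclic group, with centrally finite division algebras in place of finite cyclic groups.

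The article is organized as follows. Section~\ref{prelim} collects the arithmetic facts that we need. In Section~\ref{stepsection} we embed a division algebra over $k(x)$ in a larger one over a new rational function field $k(u)$. The two centers are related by a plane curve $P(x,u)=0$, whose behavior can be prescribed along finitely many vertical and horizontal lines. In Section~\ref{towersection} we iterate this step. The curves are chosen so that few subfields survive, so that the reduced norms from any rational subfield eventually generate the new center up to inseparability, and so that all noncentral elements eventually have the same poles. In Section~\ref{subsection} we use these three properties to determine the subalgebras of the union.

\section{Division algebras over function fields}\label{prelim}

From now on, $k$ is a finite field or a countable pseudofinite field. We let $p$ be its characteristic exponent, so that $p=1$ in characteristic zero. The field $k$ is perfect and has absolute Galois group $\widehat{\ZZ}$, and its finite extensions are again finite or pseudofinite. Over a pseudofinite field, every geometrically integral curve has infinitely many rational points \cite{Ax}.

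A \emph{function field} is a finitely generated extension of $k$ of transcendence degree one, and all places are trivial on $k$. We write $Z_v$ for the completion of $Z$ at a place $v$, and $k(v)$ for the residue field. We fix a topological generator of the absolute Galois group of $k$.

\begin{lemma}\label{brauer}
For each function field $Z$ and place $v$ there is an isomorphism $\inv_v:\Br(Z_v)\to\Q/\ZZ$, and the following hold.
\begin{enumerate}
\item A finite extension of $Z_v$ multiplies invariants by its degree.
\item A class in $\Br(Z)$ has finitely many nonzero invariants, and it is trivial if it has none.
\item If $Z=k(x)$, then every finitely supported family of invariants with sum zero comes from a class in $\Br(Z)$.
\item If $W$ is any field of transcendence degree one over $k$, then the degree of a central division $W$-algebra equals its order in $\Br(W)$.
\end{enumerate}
\end{lemma}
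\begin{proof}
For the invariants and (1), see \cite[Chapter XIII]{Se}, which allows any quasi-finite residue field. Statement (2) is the classical Hasse principle when $k$ is finite, and is a case of the Hasse principle of \cite{Ef} when $k$ is pseudofinite. Statement (3) follows from Faddeev's exact sequence \cite[Section 6.4]{GS}.

For (4), first let $W$ be a function field, and take a class of order $r>1$. A polynomial of degree $r$ that is Eisenstein at every place with a nonzero invariant defines a splitting field, by (1) and (2). So the index divides $r$, and hence equals $r$. A general $W$ is a directed union of function fields. The algebra, together with a splitting of one of its tensor powers, is defined over one of these.
\end{proof}

The next two lemmas are forms of the theorems of Dirichlet and Chebotarev.

\begin{lemma}\label{dirichlet}
For each $s$ there is an integer $r_0$ with the following property. If $k'$ is a finite extension of $k$, if $f,g\in k'[X]$ are coprime with $1\le\deg g\le s$, and if $r\ge r_0$, then some monic irreducible polynomial of degree $r$ in $k'[X]$ is congruent to $f$ modulo $g$.
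\end{lemma}
\begin{proof}
Over $\F_q$, the number of such polynomials differs from $q^r/(r\Phi(g))$ by at most $(s+1)q^{r/2}/r$, where $\Phi(g)\le q^s$ is the number of units modulo $g$; see \cite[Section 5]{Wan}. So one $r_0$ works for all finite fields. For fixed $r$ and $s$ the assertion is first-order, and hence it also holds in pseudofinite fields.
\end{proof}

\begin{lemma}\label{cheb}
Let $\Lambda$ be a finite Galois extension of $k(x)$, let $k_0$ be the algebraic closure of $k$ in $\Lambda$, let $G=\Gal(\Lambda/k_0(x))$, and let $0\ne g\in k[X]$. For every finite extension $k'$ of $k_0$ of sufficiently large degree, there are distinct elements $\xi_\sigma\in k'$ $(\sigma\in G)$ with $g(\xi_\sigma)\neq 0$, such that the place $x=\xi_\sigma$ is unramified in $k'\Lambda$ and has a decomposition group generated by $\sigma\in G=\Gal(k'\Lambda/k'(x))$.
\end{lemma}
\begin{proof}
This is the usual twisting argument (see \cite[Chapter 6]{FJ}). Twist the curve of $k'\Lambda$ by $\sigma$. The result is a geometrically integral curve over $k'$, whose unramified rational points lie over places of the required kind. It has infinitely many rational points if $k$ is pseudofinite. If $k$ is finite, the number of rational points tends to infinity with $[k':k]$, by Weil's bound.
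\end{proof}

We will use the double centralizer theorem freely, along with the following standard facts (see \cite{Pi}). Let $\Delta$ be a central division $Z$-algebra of degree $d$, and let $Z'/Z$ be a separable field extension of degree $e$. Then $\Delta\otimes_ZZ'$ has index at least $d/e$, with equality precisely when $Z'$ embeds in $\Delta$. In that case the centralizer $C_\Delta(Z')$ is the division algebra in the class of $\Delta\otimes_ZZ'$. Moreover, for $a\in C_\Delta(Z')$, the reduced characteristic polynomial of $a$ in $\Delta$ is the norm from $Z'$ to $Z$ of its reduced characteristic polynomial in $C_\Delta(Z')$.

Fix two distinct primes $\ell_1,\ell_2$ different from $p$, and set $c=\ell_1\ell_2$.

\begin{defn}
A central division algebra $\Delta$ over $k(x)$ is \emph{standard} if there are four distinct places $v_1^{\pm},v_2^{\pm}$ of degree $c$, and powers $N_i>1$ of $\ell_i$, such that $\Delta$ has invariant $\pm1/N_i$ at $v_i^{\pm}$ and invariant $0$ everywhere else. We write $S$ for the set of these four places, $o$ for the place $x=0$, and $\Theta=S\cup\{o\}$.
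\end{defn}

By Lemma~\ref{brauer}, standard algebras exist, and the one above has degree $N=N_1N_2$.

\begin{lemma}\label{noconstants}
Let $\Delta$ be standard over $k(x)$, and let $K$ be the perfect closure of $k(x)$. Then $\Delta\otimes K$ is a division ring in which every element outside $k$ is transcendental over $k$.
\end{lemma}
\begin{proof}
Purely inseparable extensions do not change an index prime to $p$, so $\Delta\otimes K$ is a division ring. If it contained an algebraic element outside $k$, it would contain an extension $k'$ of $k$ of prime degree $\ell$. Then $(\Delta\otimes K)\otimes_kk'$ would have zero-divisors. However, $\Delta\otimes k'(x)$ still has index $N$. This is clear if $\ell\nmid N$. If $\ell\mid N$, then the places in $S$ split completely in $k'(x)$, and their invariants are unchanged.
\end{proof}

\section{Enlarging a standard algebra}\label{stepsection}

Suppose that a function field $Z'$ is finite over two subfields $Z$ and $Z^+$. We say that a place of $Z^+$ is \emph{adjacent} to a place of $Z$ if some place of $Z'$ lies over both. The next proposition is the inductive step of our construction.

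\begin{prop}\label{step}
Let $\Delta$ be standard over $Z=k(x)$, and let $\Lambda/Z$ be a finite Galois extension. Let $A_0,A_1,A_\infty$ be pairwise disjoint finite sets of places of $Z$, all disjoint from $\Theta$, such that the place $x=\infty$ is not in $A_0\cup A_1$.

Then there are a function field $Z'=k(x,u)$ and a division algebra $\Delta^+$ over $Z^+=k(u)$, standard with respect to the generator $x^+=1/u$, with the following properties.
\begin{enumerate}
\item The degrees $[Z':Z]$ and $[Z':Z^+]$ exceed $1$ and are prime to $p$, and $c$ divides $[Z':Z^+]$. The field $Z'$ embeds in $\Delta^+$ over $Z^+$, with centralizer $\Delta\otimes_ZZ'$.
\item The fields $Z'$ and $\Lambda$ are linearly disjoint over $Z$.
\item Let $L$ be a field with $Z\subseteq L\subseteq\Lambda$, in which $k$ is algebraically closed. Then every field $Y$ with $Z^+\subsetneq Y\subseteq LZ'$ contains $Z'$.
\item Let $o^+$ and $\Theta^+$ be the data attached to $\Delta^+$, so that $o^+$ is the place $u=\infty$. The set of places adjacent to a place $v$ of $Z$ equals $\{o^+\}$ if $v\in A_\infty$, and equals $\{u=j,\ o^+\}$ if $v\in A_j$ $(j=0,1)$. It contains $o^+$ and lies in $\Theta^+$ if $v\in S$, and it equals $\Theta^+$ if $v=o$.
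\end{enumerate}
\end{prop}
\begin{proof}
We will construct the equation $P(X,u)$ of $Z'$ by interpolation.

\medskip\noindent\emph{Vertical lines.}
After enlarging $A_\infty$, we may assume that it contains a place $v_*\ne\infty$ that is unramified in $\Lambda$. Let $\Sigma=(\Theta\cup A_0\cup A_1\cup A_\infty)\setminus\{\infty\}$. Let $g_v\in k[X]$ be the monic irreducible polynomial of $v\in\Sigma$, and put $g=\prod_{v\in\Sigma}g_v$. For $v\in S$, let $t_v$ be the place of $k(u)$ defined by $g_v(u)$, and put $T=\{t_v:v\in S\}$. For $v\in\Sigma$, define a monic separable polynomial $P_v\in(k[X]/(g_v))[u]$ by
$$
P_v=\begin{cases}
u-X&\text{if }v\in S,\\
\prod_{w\in S}g_w(u)&\text{if }v=o,\\
u-j&\text{if }v\in A_j\ (j=0,1),\\
1&\text{if }v\in A_\infty.
\end{cases}
$$
Choose $P^*\in k[X,u]$, with $\deg_XP^*<\deg g$ and $\deg_uP^*\le4c$, that reduces to $P_v$ modulo $g_v(X)$ for each $v\in\Sigma$.

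\medskip\noindent\emph{Horizontal lines.}
Take $G$, $k'$ and the $\xi_\sigma$ as in Lemma~\ref{cheb}, with $[k':k]>c$. We write $\xi_1$ for the element attached to the identity of $G$. Let $t'$ and $t''$ be two places of $k(u)$ with residue field $k'$. For $t\in T\cup\{t',t''\}$, let $\tau=\tau_t\in k(t)$ be the residue of $u$.

Choose large powers $e_i$ of $\ell_i$ with $e_1\equiv1\pmod{N_2}$ and $e_2\equiv1\pmod{N_1}$, and set $e=e_1e_2$. We claim that there are monic irreducible $R_t\in k(t)[X]$ for which the polynomials
\begin{align*}
Q_t&=(X-\tau)^{e_i}X^{N_ie_i}R_t\qquad(t=t_v,\ v=v_i^{\pm}),\\
Q_{t'}&=(X-\xi_1)R_{t'},\\
Q_{t''}&=\prod_{\sigma\in G}(X-\xi_\sigma)\cdot R_{t''}
\end{align*}
have degree $e$ and satisfy $Q_t\equiv P^*(X,\tau)\pmod g$. Indeed, $g$ is separable, so these congruences may be checked at its roots. If $t\in T$, then the roots of $g$ at which $P^*(X,\tau)$ vanishes are exactly $\tau$ and $0$. If $t$ is $t'$ or $t''$, there are no such roots, since $\tau$ has degree greater than $c$. In each case these are also the roots of $g$ at which the displayed cofactor of $R_t$ vanishes. So the congruence only asks that $R_t$ lie in a certain invertible class modulo a divisor of $g$. Lemma~\ref{dirichlet} now proves the claim, provided that $e_1$ and $e_2$ are large enough.

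We take them so large that $\deg R_t>\deg g$ for all $t$. Then $R_t$ is prime to $g$ and to its cofactor. Note also that for $t=t_v$ with $v=v_i^{\pm}$, the degree $\deg R_t=e_i(e_{3-i}-1-N_i)$ is divisible by $N_ie_i$.

\medskip\noindent\emph{The curve.}
By the Chinese remainder theorem there is $H\in k[u][X]$, monic of degree $e-\deg g\ge1$ in $X$, such that
$$H(X,\tau_t)=\big(Q_t-P^*(X,\tau_t)\big)/g\qquad\text{for }t\in T\cup\{t',t''\}.$$
We may add to $H$ any polynomial in $u$ that vanishes at these six places. In this way we arrange that $H$ is also monic in $u$, of a degree $e'>4c$ with $e'\equiv1\pmod{pN}$. Set
$$P=P^*+gH.$$
Then $P$ is monic of degree $e$ in $X$, and it has degree $e'$ and leading coefficient $g(X)$ in $u$. It reduces to $P_v$ at each $v\in\Sigma$, and to $Q_t$ at each of the six places $t$.

Let $v\in\Sigma$. By Hensel's lemma, $P(x,u)=P'P''$ in $Z_v[u]$, where $P'$ is monic with reduction $P_v$, and $P''$ has reduction $1$. The leading coefficient $g(x)$ of $P''$ is a uniformizer, so $P''$ is Eisenstein in $1/u$. Taking $v=v_*$, we see that $P(x,u)$ is irreducible over $Z$, and that $Z'=Z[u]/(P)$ is totally ramified at $v_*$. This proves (2). No $g_v(X)$ divides $P$, so $P$ is irreducible in $k[X,u]$. Hence $[Z':Z]=e'$ and $[Z':Z^+]=e$.

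The factorization $P'P''$ also describes the places of $Z'$ over $v\in\Sigma$. There is one pole of $u$, of local degree $e'-\deg P_v$, and there is one unramified place for each irreducible factor of $P_v$. In particular, if $v\in S$, there is a place $w_v$ of local degree $1$ over $v$, which lies over $t_v$, and the only other place over $v$ is a pole of $u$ of local degree $e'-1$. Likewise, for each $t\in T$ exactly one place lies over both $o$ and $t$. Since $x$ is integral over $k[u]$, only $u=\infty$ is adjacent to $x=\infty$. This proves (4), with $\Theta^+=T\cup\{u=\infty\}$.

\medskip\noindent\emph{The algebra.}
Let $\Delta^+$ be the division algebra over $Z^+$ with invariant $\pm1/(N_ie_i)$ at $t_v$ for $v=v_i^{\pm}$, and with all other invariants zero. It is standard of degree $Ne$, and its set $\Theta^+$ is as just described. We claim that $\Delta$ and $\Delta^+$ have the same class over $Z'$.

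Let $t=t_v$ with $v=v_i^\pm$. Over $Z^+_t$, the polynomial $P$ is a product of three factors, with reductions $(X-\tau)^{e_i}$, $X^{N_ie_i}$ and $R_t$. The places belonging to the first factor lie over $v$, and those belonging to the second lie over $o$. By the previous paragraph there is only one of each. So $w_v$ has local degree $e_i$ over $t$, and the place over $o$ has local degree $N_ie_i$ over $t$. The third factor gives one place, which does not lie over $S$ and has local degree $\deg R_t$.

We can now compare invariants. At $w_v$, both classes have invariant $\pm1/N_i$. At the other two places over $t$, both have invariant $0$, since the local degrees over $t$ are divisible by $N_ie_i$. At the pole of $u$ over $v$, both have invariant $0$, since $N$ divides $e'-1$. The remaining places lie over neither $S$ nor $T$. The claim follows from Lemma~\ref{brauer}(2).

The common class has index at most $N$, because it comes from $\Delta$. It has index at least $Ne/e=N$, because it comes from $\Delta^+$. Therefore $\Delta\otimes_ZZ'$ is a division algebra, and $Z'$ embeds in $\Delta^+$ with this centralizer. This proves (1).

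\medskip\noindent\emph{Intermediate fields.}
It remains to prove (3). Suppose that $Z^+\subseteq Y\subseteq LZ'$ and $Z'\not\subseteq Y$. We will show that $Y=Z^+$. Let $\Omega$ be the set of $Z^+$-embeddings of $LZ'$ into a separable closure of $Z^+_{t'}$. Restriction to $Z'$ and restriction to $Y$ define partitions $\mathcal P$ and $\mathcal Q$ of $\Omega$. The absolute Galois group of $Z^+$ preserves both partitions and is transitive on $\Omega$. Since $Z'\not\subseteq Y$, every part of $\mathcal Q$ meets at least two parts of $\mathcal P$.

Let $\Gamma$ be the absolute Galois group of $Z^+_{t'}$. By the form of $Q_{t'}$, the group $\Gamma$ preserves one part $\Omega_1$ of $\mathcal P$ and permutes the others transitively. It fixes $\Omega_1$ pointwise, because $x=\xi_1$ splits completely in $k'\Lambda$. A part of $\mathcal Q$ that meets $\Omega_1$ is therefore $\Gamma$-stable, and so it meets every part of $\mathcal P$. By transitivity, every part of $\mathcal Q$ does so. This means that $Y$ and $Z'$ are linearly disjoint over $Z^+$. By (2), we have $YZ'=L_1Z'$ for some field $L_1$ with $Z\subseteq L_1\subseteq L$. Thus
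$$Y\otimes_{Z^+}Z'\cong L_1\otimes_ZZ'\quad\text{as $Z'$-algebras.}$$

Each simple root $\xi_\sigma$ of $Q_{t''}$ gives a $Z^+$-embedding $\iota_\sigma:Z'\to Z^+_{t''}$ under which $x$ has residue $\xi_\sigma$. Extending scalars along $\iota_\sigma$, we obtain
$$Y\otimes_{Z^+}Z^+_{t''}\cong L_1\otimes_{Z,\iota_\sigma}Z^+_{t''}.$$
The field $Z^+_{t''}$ has residue field $k'$. So the right side is a product of copies of $Z^+_{t''}$ precisely when $x=\xi_\sigma$ splits completely in $k'L_1$. This holds for $\sigma=1$, and the left side does not depend on $\sigma$. Hence it holds for all $\sigma$, and so $G$ fixes $L_1$. Therefore $L_1\subseteq k_0(x)$, which gives $L_1=Z$, since $k$ is algebraically closed in $L$. We conclude that $Y\subseteq Z'$, and then linear disjointness gives $Y=Z^+$.
\end{proof}

\section{The tower}\label{towersection}

Starting with any standard algebra $\Delta_1$ over $Z_1=k(x_1)$, we will apply Proposition~\ref{step} repeatedly. This produces standard algebras $\Delta_m$ over $Z_m=k(x_m)$, with distinguished places $o_m\in\Theta_m$, and fields $Z_m'=Z_mZ_{m+1}$. We fix some notation before specifying the input at each step.

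Let $K_m$ and $K_m'$ be the perfect closures of $Z_m$ and $Z_m'$, and set $D_m=\Delta_m\otimes K_m$. (In characteristic zero this changes nothing.) Passing to perfect closures preserves places, as well as degrees, linear disjointness and lattices of intermediate fields of finite separable extensions. The order of an element of $K_m$ at a place lies in $\ZZ[1/p]$. Proposition~\ref{step}(1) gives
\begin{equation}\label{cent}
D_m\subseteq D_m\otimes_{K_m}K_m'=C_{D_{m+1}}(K_m').
\end{equation}
Since $K_j$ centralizes $D_i$ for $j\ge i$, the fields $K_j$ commute with one another. For $n\le m$, let $K_{n,m}=K_nK_{n+1}\cdots K_m$. This is a subfield of $D_m$, finite over $K_m$, and $K_{n,m+1}=K_{n,m}\otimes_{K_m}K_m'$ by (\ref{cent}).

For $a\in D_m$, we write $\Nrd_m(a)$ for the reduced norm of $a$. We write $\Pol_m(a)$ for the set of places of $K_m$ at which some coefficient of the reduced characteristic polynomial of $a$ has a pole. Equivalently, these are the places below the poles of $a$ in the field $K_m(a)$. This set is finite, and by Lemma~\ref{noconstants} it is nonempty if $a\notin k$. By (\ref{cent}), the reduced characteristic polynomial of $a$ in $D_{m+1}$ is the norm from $K_m'$ to $K_{m+1}$ of the one in $D_m$. So Gauss's lemma gives
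\begin{equation}\label{poles}
\Pol_{m+1}(a)=\{t: t\text{ is adjacent to some }v\in\Pol_m(a)\}.
\end{equation}

As the construction proceeds, we choose increasing finite sets $U_m\subseteq D_m\setminus k$, closed under inverses, with $x_m\in U_m$. Each $D_m$ is countable, so a diagonal enumeration ensures that every element of $\bigcup_mD_m$ outside $k$ eventually lies in $U_m$. The input for step $m$ is now chosen as follows.

\begin{enumerate}
\item[(a)] For each $y\in U_m$ and each $j\in\{0,1,\infty\}$, choose a monic irreducible $f_{y,j}\in k[X]$. We require the sets $\Pol_m(f_{y,j}(y)^{-1})$ to be pairwise disjoint, and to avoid $\Theta_m$, the place $x_m=\infty$, and all the sets $\Pol_m(z)$ with $z\in U_m$. This is possible because a given place lies in $\Pol_m(f(y)^{-1})$ for only finitely many monic irreducible $f$. Let $A_j=\bigcup_{y}\Pol_m(f_{y,j}(y)^{-1})$. Then add to $A_\infty$ all the places in $\bigcup_{z\in U_m}\Pol_m(z)\setminus\Theta_m$.

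\item[(b)] Let $\LL_m$ be the finite set of fields $K_{n,m}(y)$, where $n\le m$ and $y\in U_m$ commutes with $K_{n,m}$. For $i<m$ and $L\in\LL_i$, let $\widetilde L$ be the normal closure of $LK_i'$ over $K_{i+1}$. We assume inductively that $\widetilde L\otimes_{K_{i+1}}K_{i+1,m}$ is a field; this is trivial for $m=i+1$. Choose $\Lambda$ so that $\Lambda K_m$ contains a copy, over $K_m$, of each of these fields and of each member of $\LL_m$. Proposition~\ref{step}(2) then carries the inductive assumption to $m+1$.
\end{enumerate}

This completes the construction. We set
$$D=\bigcup_mD_m,\qquad W_n=\bigcup_{m\ge n}K_{n,m},\qquad E_n=D_nW_n.$$
Enlarging the members of a chain by the later centers in this way is also done in \cite[Section 2]{Kh}.

\begin{lemma}\label{tower}
The ring $E_n\cong D_n\otimes_{K_n}W_n$ is a central division algebra over the perfect field $W_n$, and its degree is a product of powers of $\ell_1$ and $\ell_2$. Moreover, $W_{n+1}\subseteq W_n$, the degree $[W_n:W_{n+1}]$ is finite and divisible by $c$, and $E_n=C_{E_{n+1}}(W_n)$.
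\end{lemma}
\begin{proof}
The field $W_n$ contains $K_n$ and centralizes $D_n$. So $E_n$ is a nonzero image of the simple ring $D_n\otimes_{K_n}W_n$, and hence is isomorphic to it. Being a domain, it is a division algebra. For the remaining statements, tensor (\ref{cent}) with $W_{n+1}$ over $K_{n+1}$, and note that $K_n'\otimes_{K_{n+1}}W_{n+1}=W_n$.
\end{proof}

The next three lemmas record the properties of the tower that we will use.

\begin{lemma}\label{samepoles}
If $y\in U_m$, then $\Pol_j(y)=\Theta_j$ for all $j\ge m+2$.
\end{lemma}
\begin{proof}
By (a), $\Pol_m(y)$ is a nonempty subset of $\Theta_m\cup A_\infty$. So (\ref{poles}) and Proposition~\ref{step}(4) give $o_{m+1}\in\Pol_{m+1}(y)\subseteq\Theta_{m+1}$. The same two facts show that $o_j\in\Pol_j(y)\subseteq\Theta_j$ implies $\Pol_{j+1}(y)=\Theta_{j+1}$.
\end{proof}

\begin{lemma}\label{norms}
Let $y\in U_m$. Then $K_{m+1}$ is the only perfect subfield of $K_{m+1}$ that contains $k$ and contains $\Nrd_{m+1}(b)$ for all $b\in k(y)$. Moreover, $y\notin W_{m+1}$. In particular, $D$ has center $k$.
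\end{lemma}
\begin{proof}
Let $F$ be such a subfield, and write $f_j=f_{y,j}$ and $u=1/x_{m+1}$. For $j=0,1$, put
$$b_j=f_j(y)^{\deg f_\infty}f_\infty(y)^{-\deg f_j}.$$
In $K_m(y)$, the zeros of $b_j$ are those of $f_j(y)$, and its poles are the zeros of $f_\infty(y)$. So $\Nrd_m(b_j)$ has at least one zero, all of its zeros lie in $A_j$, and all of its poles lie in $A_\infty$. By Proposition~\ref{step}(4), its norm $\Nrd_{m+1}(b_j)$ has a zero at $u=j$, and has no other zero or pole except at $u=\infty$. It is therefore a constant multiple of $(u-j)^{r_j}$, for some positive $r_j\in\ZZ[1/p]$.

Since $F$ is perfect, it contains $u^r$ and $(u-1)^s$ for some positive integers $r$ and $s$ prime to $p$. Over the algebraic closure $\bar k$, the extension $\bar k(u)/\bar k(u^r)$ is Galois, with automorphisms $u\mapsto\zeta u$, and only the identity fixes $(u-1)^s$. Hence $k(u^r,(u-1)^s)=k(u)$, and so $F=K_{m+1}$.

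Now suppose that $y\in W_{m+1}$. Then $y$ is central in both $D_m$ and $D_{m+1}$, so it lies in the perfect field $K_m\cap K_{m+1}$. This field then contains the norms above, so $K_{m+1}\subseteq K_m$. That contradicts $[K_m':K_m]>1$. The last statement follows, since a central element of $D$ lies in $W_m$ for all large $m$.
\end{proof}

\begin{lemma}\label{atoms}
The following hold.
\begin{enumerate}
\item If $y\in U_m$, then $W_m\subseteq W_{m+1}(y)$.
\item If $n\le m$, then $K_{n,m}=K_m(x_n)$.
\item Let $L$ be a field with $W_n\subseteq L\subseteq E_n$. Then, for all large $m$, every field $Y$ with $W_{m+1}\subsetneq Y\subseteq L$ contains $W_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_0\in\LL_m$. By Lemma~\ref{noconstants}, $k$ is algebraically closed in $L_0$. So Proposition~\ref{step}(3) shows that
\begin{equation}\label{atom0}
K_{m+1}\subsetneq Y_0\subseteq L_0K_m'\quad\text{implies}\quad K_m'\subseteq Y_0
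\end{equation}
for any field $Y_0$. By (b), $W_{m+1}$ is linearly disjoint over $K_{m+1}$ from the normal closure of $L_0K_m'$. Hence every field between $W_{m+1}$ and $L_0K_m'W_{m+1}=L_0W_m$ has the form $Y_0W_{m+1}$, with $K_{m+1}\subseteq Y_0\subseteq L_0K_m'$. Therefore
\begin{equation}\label{atom1}
W_{m+1}\subsetneq Y\subseteq L_0W_m\quad\text{implies}\quad W_m\subseteq Y.
\end{equation}

For (1), apply (\ref{atom1}) to $L_0=K_m(y)$ and $Y=W_{m+1}(y)$, noting that $y\notin W_{m+1}$ by Lemma~\ref{norms}. For (2), apply (\ref{atom0}) to $L_0=K_{n,m}$ and $Y_0=K_{m+1}(x_n)$. This gives $K_m\subseteq K_{m+1}(x_n)$, and (2) follows by induction on $m$. For (3), write $L=W_n(y)$ with $y\notin k$, which is possible because $W_n$ is perfect. For large $m$ we have $y\in U_m$, and (\ref{atom1}) applies to $L_0=K_{n,m}(y)$, for which $L_0W_m=L$.
\end{proof}

\section{The subalgebras of $D$}\label{subsection}

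In the following three lemmas, $M$ denotes a $k$-subalgebra of $D$ that is contained in no $E_n$. We set $M_m=M\cap E_m$ and
$$J=\{m\ge2: M_m\not\subseteq E_{m-1}\}.$$
The set $J$ is infinite. We also fix an element $y\in M\setminus k$.

\begin{lemma}\label{span}
For all large $m\in J$, the $W_m$-span of $M_m$ is $E_m$.
\end{lemma}
\begin{proof}
Let $B_m$ be this span, which is a division subalgebra of $E_m$, and let $C_m$ be its centralizer in $E_m$. By the double centralizer theorem, $B_m$ and $C_m$ have the same center $Y_m$, and it contains $W_m$.

For large $m$, Lemma~\ref{atoms}(1) gives $W_{m-1}\subseteq W_m(y)\subseteq B_m$. So $C_m\subseteq E_{m-1}$, by Lemma~\ref{tower}. Since $C_m$ also centralizes $M_{m-1}$, we have $C_m\subseteq C_{m-1}$. The degrees of the $C_m$ therefore cannot increase from some point on. Choose $n$ beyond this point, so large that the degrees are constant for $m\ge n$. For such $m$, the $Y_n$-subalgebra $C_mY_n$ of $C_n$ has the same degree as $C_n$, and so equals $C_n$. It follows that $Y_m$ centralizes $C_n$, so
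$$W_m\subseteq Y_m\subseteq Y_n.$$

Now apply Lemma~\ref{atoms}(3) to $L=Y_n$. For large $m$, either $Y_m=W_m$ or $Y_m\supseteq W_{m-1}$. In the second case $M_m$ centralizes $W_{m-1}$, so $m\notin J$. Thus $Y_m=W_m$ for large $m\in J$, and then
$$E_m=B_m\otimes_{W_m}C_m.$$
By Lemma~\ref{brauer}(4), the order of $E_m$ in $\Br(W_m)$ is the product of the degrees of $B_m$ and $C_m$. This order also divides their least common multiple, so the two degrees are coprime. But $B_m$ contains $W_{m-1}$, so its degree is divisible by $\ell_1\ell_2$, and no other prime divides the degree of $E_m$. We conclude that $C_m=W_m$ and $B_m=E_m$.
\end{proof}

The next proof uses Razmyslov's observation that values of the Capelli polynomial absorb the coefficients of characteristic polynomials (see \cite[Chapter 1]{Row}).

\begin{lemma}\label{division}
The algebra $M$ is a division ring.
\end{lemma}
\begin{proof}
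Let $a\in M\setminus k$. By Lemmas~\ref{samepoles} and~\ref{span}, we can choose $m$ so that
$$a\in D_m,\qquad\Pol_m(a)=\Pol_m(a^{-1}),$$
and $M_m$ spans $E_m$ over $W_m$. Let $R$ be a finitely generated $k$-subalgebra of $M_m$ that contains $a$ and spans $E_m$. Let $d$ be the degree of $E_m$, and put $r=d^2$. Let $I$ be the $k$-span of the values on $R$ of the Capelli polynomial
$$\kappa(b_1,\dots,b_r;z_0,\dots,z_r)=\sum_{\pi\in S_r}\sgn(\pi)\,z_0b_{\pi(1)}z_1\cdots b_{\pi(r)}z_r.$$
Then $I$ is an ideal of $R$. It is nonzero, because $\kappa$ is multilinear and is not an identity of $d\times d$ matrices.

Let $\chi(\lambda)$ be the determinant of left multiplication by $\lambda-a$ on $E_m$. This is the $d$th power of the reduced characteristic polynomial of $a$. Since $\kappa$ is alternating in the $b_i$ and $\dim E_m=r$, we have
$$\kappa((\lambda-a)b_1,\dots,(\lambda-a)b_r;z_0,\dots,z_r)=\chi(\lambda)\,\kappa(b_1,\dots,b_r;z_0,\dots,z_r)$$
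for all $\lambda\in W_m$. Comparing powers of $\lambda$ shows that $OI\subseteq I$, where $O\subseteq K_m$ is the $k$-algebra generated by the coefficients of $\chi$.

The integral closure of $O$ in $K_m$ consists of the elements with no poles outside $\Pol_m(a)$. Since $\Pol_m(a^{-1})=\Pol_m(a)$, it contains the coefficients of the reduced characteristic polynomial of $a^{-1}$. So $a^{-1}$ is integral over $O$, which implies that $a^{-1}\in O[a]$. Therefore $a^{-1}I\subseteq I$.

Finally, $R$ embeds in a matrix algebra over a field of transcendence degree one over $k$, so its Gelfand--Kirillov dimension is at most $1$. Factoring a domain by a nonzero ideal lowers this dimension by at least $1$ \cite[Proposition 3.15]{KL}. Hence the finitely generated algebra $R/I$ is finite-dimensional, and $h(a)\in I$ for some nonzero $h\in k[X]$. Since $a^{-1}I\subseteq I$, we may assume that $h(0)\ne0$. Then $a^{-1}h(a)\in I\subseteq R$, and it follows that $a^{-1}\in R\subseteq M$.
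\end{proof}

\begin{lemma}\label{forms}
Let $F_m=M\cap W_m$. For all large $m\in J$, the ring $M_m$ is a central division $F_m$-algebra, $E_m=M_m\otimes_{F_m}W_m$, and $W_m$ is the perfect closure of $F_m$.
\end{lemma}
\begin{proof}
Let $m\in J$ be large. By Lemmas~\ref{span} and~\ref{division}, $M_m$ is a division ring that spans $E_m$. So its center is $F_m$, and the simple ring $M_m\otimes_{F_m}W_m$ maps isomorphically onto $E_m$. In particular, the reduced norms of elements of $M_m$ lie in $F_m$. Since $k(y)\subseteq M_m$ and $y\in U_{m-1}$, Lemma~\ref{norms} shows that the perfect closure of $F_m$ in $W_m$ contains $K_m$.

Now fix a large $n\in J$. For every $m\ge n$ in $J$ we have $F_m\subseteq F_n$. So the perfect closure of $F_n$ contains both $x_n$ and $K_m$, and hence contains $K_{n,m}$, by Lemma~\ref{atoms}(2). Since $J$ is infinite, it is all of $W_n$.
\end{proof}

We can now prove the theorem stated in the introduction.

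\begin{thm}\label{main}
The division algebra $D$ is countable, has center $k$, and is the union of the chain $E_1\subsetneq E_2\subsetneq\cdots$ of centrally finite division subalgebras of unbounded degree. Moreover, the following hold.
\begin{enumerate}
\item If $k$ has characteristic zero, then every proper subalgebra of $D$ is contained in some $E_n$.
\item In every characteristic, $D$ has no maximal subalgebras.
\end{enumerate}
\end{thm}
\begin{proof}
The first sentence follows from Lemmas~\ref{tower} and~\ref{norms}. A subalgebra contained in some $E_n$ is not maximal, since $E_n\subsetneq E_{n+1}\subsetneq D$. So let $M$ be a subalgebra contained in no $E_n$. Let $J_0$ be the infinite set of those $m\in J$ for which the conclusion of Lemma~\ref{forms} holds. If $k$ has characteristic zero, then $F_m=W_m$, and so $M_m=E_m$, for all $m\in J_0$. Hence $M=D$. This proves (1), and also (2) in characteristic zero.

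Suppose now that $p>1$ and $M\ne D$. Let $n<m$ be in $J_0$. The field $F_n$ lies between $F_m$ and $M_m$, and the degree of $M_m$ is prime to $p$. So $F_n/F_m$ is finite and separable, which gives $F_n^{1/p}=F_nF_m^{1/p}$. Therefore the rings $M_mF_m^{1/p}$, for $m\in J_0$, form a chain. Their union $M'$ is a subalgebra containing $M$. We will show that $M\ne M'\ne D$.

Since $M\ne D$, we have $F_n\ne W_n$ for some $n\in J_0$. This $F_n$ is not perfect, so we may choose $z\in F_n$ with $z^{1/p}\notin F_n$. Then $z^{1/p}\in M'\setminus M$. Suppose that the element $z^{1/p^2}$ of $W_n$ were in $M'$. It would then lie in $M_mF_m^{1/p}$ for some $m\ge n$ in $J_0$. This ring is a central division algebra over $F_m^{1/p}$ of degree prime to $p$. So $z^{1/p^2}$ would be separable over $F_m^{1/p}$, and hence over $F_n^{1/p}$. Being also purely inseparable over $F_n^{1/p}$, it would lie in that field, contrary to the choice of $z$. Thus $M\subsetneq M'\subsetneq D$, and $M$ is not maximal.
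\end{proof}

\begin{cor}\label{barb}
Every countable pseudofinite field of characteristic zero is the center of an infinite-dimensional division algebra all of whose proper subalgebras are PI.
\end{cor}

\begin{cor}\label{nomax}
For every prime $p$, there is a countable noncommutative division ring with center $\F_p$ that has no maximal subrings. It can be chosen so that every finite subset generates a centrally finite division subring.
\end{cor}

Both corollaries are immediate from Theorem~\ref{main}, since every subring of an $\F_p$-algebra is a subalgebra.

\begin{remark}
Corollary~\ref{barb} remains true if subalgebras are not required to contain $1$. Indeed, let $M$ be a proper subalgebra in this wider sense. If $k+M=D$, then $M$ is a proper ideal of $D$, so $M=0$ and $D=k$, which is false. Hence $k+M$ is a proper subalgebra, and so is PI.
\end{remark}

\begin{remark}
Theorem~\ref{main}(1) does not extend to positive characteristic. There $\bigcup_m\Delta_m$ is a subalgebra of $D$ that is not PI. It is proper because it does not contain $x_1^{1/p}$: each $\Delta_m$ has degree prime to $p$, and $x_1$ is a separating element of the function field $Z_1\cdots Z_m$.
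\end{remark}

We end with two questions that our construction does not reach. In characteristic zero, Theorem~\ref{main} concerns only those subrings that contain the center.

\begin{q}
Is there a division ring of characteristic zero without maximal subrings?
\end{q}

\begin{q}
Is there a division ring that is not centrally finite, all of whose proper subrings are PI? The infinite minimal noncommutative rings sought in \cite[Problem 5.10]{BB} would satisfy an even stronger condition on subrings.
\end{q}

\end{document}
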